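# Making Nonignorable Missing Data Ignorable Using Auxiliary Marginal Quantiles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which missingness mechanisms can be ignored once marginal information is available. They are the products of a missing-at-random factor and one weight function for each missing variable. This class allows arbitrary nonmonotone patterns, requires no ordering of the variables, and contains both missingness at random and independent self-censoring. We prove that it identifies the joint distribution without parametric assumptions, and that it can reproduce every observed-data distribution together with its true margins. When the true mechanism lies outside the class, the data still determine its best Kullback–Leibler approximation. We then give a calibrated likelihood that can be combined with any complete-data prior, and prove an oracle inequality for the posterior under arbitrary missingness. For an $s$-smooth density of $p$ variables with $m$ known quantiles each, the minimax rate is $n^{-s/(2s+p)}+m^{-s}$. For Gaussian copulas with known margins and other regular models, we obtain root-$n$ intervals with asymptotically correct coverage. These intervals also account for sampling error in the auxiliary information.

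*Keywords:* Bayesian inference; calibration; identification; MNAR; nonmonotone nonresponse

## 1 Introduction

Censuses, registries and benchmark surveys often report the marginal distribution of a variable that is incompletely observed in a study. For one incomplete variable, Hirano et al. (2001) showed how to use such information. Their additive nonignorable model contains both missingness at random (MAR; Rubin, 1976) and self-censoring, and the known margin decides between them. No parametric model for the study variables is needed.

Existing extensions to multivariate item nonresponse give up part of this conclusion. The sequential model of Sadinle and Reiter (2019), which builds on Hoonhout and Ridder (2019), is nonparametrically identified. However, it depends on an ordering of the variables, and it excludes simple MAR mechanisms (Section 2.3). Feldman, Reiter and Kowal (2024) need no ordering and only a few quantiles, but they assume a joint Gaussian copula for the variables and the missingness indicators. Akande and Reiter (2020), Tang et al. (2024) and Yang and Reiter (2024) match imputations to auxiliary totals within working models for nonresponse.

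Recent general theory for nonmonotone patterns concerns analyses that use no auxiliary information. Chérief-Abdellatif and Näf (2026) obtain posterior contraction rates under MAR. Morikawa et al. (2026) study a weaker condition under which the usual MAR analysis remains valid.

In this article, we develop a multivariate theory that contains MAR and requires neither an ordering nor a copula. We ask which mechanisms drop out of the likelihood when the margins are known. The answer is an explicit class, which we call marginally ignorable. It is nonparametrically identified and cannot be enlarged without losing identification. Under it, the joint distribution can be estimated at complete-data rates without modeling the missingness patterns.

The article proceeds as follows. Section 2 characterizes the class and proves identification. Section 3 introduces the calibrated likelihood, gives the oracle inequality, determines how many quantiles are needed, and treats interval estimation. Section 4 discusses limitations. All proofs are in the supplement.

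## 2 Marginally Ignorable Missing Data

Let $Y=(Y_1,\dots,Y_p)$ take values in $\mathcal Y=\prod_j\mathcal Y_j$, where each $\mathcal Y_j$ is a Borel subset of $\mathbb R$. The variables may be continuous, ordinal or categorical. Let $R_j=1$ when $Y_j$ is missing. A pattern $r\in\{0,1\}^p$ splits $y$ into $(y^{obs},y^{mis})$, and we see $n$ independent copies of $O=(R,Y^{obs})$. Write $P$ for the law of $(Y,R)$ and $\pi_r(y)=P(R=r\mid Y=y)$ for the mechanism. Thus $\pi_{\mathbf 0}$ is the complete-case probability.

The auxiliary information $\mathcal A$ consists of the law of $b_j(Y_j)$ for each $j$. When finitely many quantiles are known, $b_j$ records the quantile bin. When the whole margin is known, $b_j$ is the identity. When nothing is known, $b_j$ is constant.

**Definition.** A mechanism is *marginally ignorable* for $\mathcal A$ if
$$
\pi_r(y)=\lambda_r(y^{obs})\prod_{j:\,r_j=1}w_j(y_j) \tag{1}
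$$
for measurable functions $\lambda_r,w_j$ with values in $[0,1]$, where $w_j$ depends on $y_j$ only through $b_j(y_j)$.

Constant weights give every MAR mechanism. Taking $\lambda_r=\prod_{j:r_j=0}(1-w_j)$ gives independent self-censoring. In the lead exposure study of Feldman et al. (2024), (1) says that the chance of going untested is an arbitrary function of the other variables times a relative risk for the lead level.

Tilts of MAR with a user-specified bias function appear in the sensitivity analyses of Robins et al. (2000). In (1), the tilt is unknown and is learned from $\mathcal A$.

### 2.1 Ignorability Given the Margins

Suppose for the moment that we know the sample *tallies*, that is, the unordered list $\{b_j(y_{ij}):i\le n\}$ for each $j$. If $\prod_i\pi_{r_i}(y_i)$ is determined by the observed data and the tallies, it factors out of the likelihood of every model for $Y$. This is coarsening at random (Heitjan and Rubin, 1991), applied to the whole data matrix. See Little et al. (2017) for related conditions for ignoring a mechanism that is not MAR.

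**Theorem 1.** *Suppose each $\pi_r$ is either strictly positive or identically zero. The following are equivalent.*

1. *For every $n$, $\prod_{i\le n}\pi_{r_i}(y_i)$ is a function of the observed data and the tallies.*
2. *The same holds for $n=2$.*
3. *The mechanism is marginally ignorable.*

From now on we assume only population information.

### 2.2 Nonparametric Identification

Call a law of $(Y,R)$ *compatible* with $P$ if it gives the same law of $O$ and the same $\mathcal A$. Let $H(Q)$ be the conditional entropy of $R$ given $Y$ under $Q$. For a mechanism $\pi'$, let
$$
\Delta(\pi')=E_P\log\{\pi_R(Y)/\pi'_R(Y)\}.
$$
Let $\Delta_{\mathcal A}$ be the infimum of $\Delta(\pi')$ over marginally ignorable $\pi'$.

**Theorem 2.** *Let $P$ be any law of $(Y,R)$.*

*(i) There is a compatible law $P^*$ with a marginally ignorable mechanism $\pi^*$.*

*(ii) For every such law, $\Delta(\pi^*)=\Delta_{\mathcal A}=H(P^*)-H(P)$.*

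*(iii) If $\pi$ is marginally ignorable and $\pi_{\mathbf 0}(Y)>0$ almost surely, then $P^*=P$. For an arbitrary mechanism with $\pi_{\mathbf 0}\ge\delta>0$,*
$$
d_{TV}(P_Y,P^*_Y)\le 2(\Delta_{\mathcal A}/\delta)^{1/2}.
$$

Part (iii) gives identification. Part (i) shows that the assumption cannot be refuted. It also shows that the class is maximal, since every law outside it has an indistinguishable counterpart inside it. If $\mathcal Y$ is finite and every complete-case cell has positive probability, applying (iii) to $P^*$ shows that this counterpart is unique. For finite spaces without auxiliary information, existence is due to Gill et al. (1997).

Part (ii) describes what happens when the assumption fails. The identified mechanism is the one we would obtain by fitting (1) with all the missing values revealed. Additional quantiles can therefore never worsen it in Kullback–Leibler divergence. The improvement equals the decrease in $H(P^*)$, which is itself identified.

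The proof constructs $P^*$ by maximizing $H$ over compatible laws. This follows the duality between entropy and log loss of Grünwald and Dawid (2004), which van Ommen et al. (2016) connected to coarsening at random. Yu et al. (2025) use a related mutual information criterion for imputation.

### 2.3 Relationship to Additive Nonignorable Mechanisms

Take $p=2$ and a MAR mechanism with all pattern probabilities positive, where $\pi_{11}=c$, $\pi_{10}=a(y_2)$, $\pi_{01}=a'(y_1)$, and $a,a'$ are nonconstant. Then
$$
P(R_2=1\mid y,R_1=1)=\frac{c}{c+a(y_2)},\qquad P(R_2=1\mid y,R_1=0)=\frac{a'(y_1)}{1-c-a(y_2)}.
$$
These move in opposite directions as $y_2$ varies. The sequential model requires a common effect of $y_2$ on a monotone link scale. By symmetry, it excludes this mechanism for both orderings and every link.

Feldman et al. (2024) observe that each $P(R_j=1\mid Y)$ is additive on a probit scale in their model. That property alone does not give identification. Let $f_1,f_2$ be bivariate Gaussian copula densities with equal margins and different correlations, and put $g=\min(f_1,f_2)/4$. Under $f_k$, set
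$$
\pi_{00}=\pi_{11}=g/f_k,\qquad \pi_{01}=\pi_{10}=1/2-g/f_k.
$$
In both cases each $R_j$ is independent of $Y$, and the two observed-data laws agree. A restriction on the joint law of the indicators, such as (1), is needed.

## 3 Estimation with Auxiliary Quantiles

Suppose $Y$ has density $f_0$ with respect to a product measure. For a function $\varphi$ on $\mathcal Y$, let $[\varphi](O)$ be its integral over $y^{mis}$, with $y^{obs}$ held at the observed value.

For each $j$, choose a finite-dimensional space $\mathcal H_j$ of bounded functions of $y_j$ that contains the constants. The basic choice is the functions of the quantile bin. For a variable that is never missing, use only constants. Let $1,T_1,\dots,T_K$ be a basis of $\mathcal H=\sum_j\mathcal H_j$, and let $t$ be the auxiliary value for $E\,T(Y)$, possibly random or inexact. Define the *calibrated likelihood*
$$
L_n(f;t)=\inf_{\gamma\in\mathbb R^K}\ \prod_{i=1}^n\big[f\,e^{\gamma^\top(T-t)}\big](O_i). \tag{2}
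$$

The minimization is convex. At a minimizer, imputations drawn with density proportional to $fe^{\gamma^\top T}$ match $t$ on average. None of the $2^p$ functions $\lambda_r$ appears. Criteria of this form are known in machine learning as posterior regularization (Ganchev et al., 2010). Schennach (2005) uses a related tilt to construct a Bayesian likelihood.

Given a prior $\Pi$ on densities, let $\Pi_{n,\alpha}(df)\propto L_n(f;t)^\alpha\,\Pi(df)$.

### 3.1 Posterior Contraction

A common invertible affine transformation of $T$ and $t$ leaves (2) unchanged. In the analysis we therefore take $E\,T=0$ and $\operatorname{Var}T=I_K$. Put
$$
A=\sup_y|T(y)|,\qquad \sigma^2=E|t|^2,\qquad V=E\operatorname{Var}(T\mid O),
$$
and let $\kappa$ be the smallest eigenvalue of $V$. Exact auxiliary information has $\sigma=0$. Lemma 2 in the supplement gives simple lower bounds for $\kappa$.

**Theorem 3.** *Let $\pi$ be any mechanism with $\pi_{\mathbf 0}\ge\delta>0$, and suppose $\kappa>0$. Let $\Delta=\Delta(\pi')$ for any mechanism $\pi'$ of the form (1) with $\log w_j\in\mathcal H_j$. Suppose $\Pi\{f:\mathrm{KL}(f_0,f)\le\epsilon^2\}\ge e^{-n\epsilon^2}$, and set*
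$$
\rho^2=\epsilon^2+\Delta+\frac{K/n+\sigma^2}{\kappa},\qquad \beta=\frac{36A^2(K/n+\sigma^2)}{\kappa^2}.
$$

*(i) There is an event $\mathcal E$ of probability at least $1-\beta$ such that*
$$
E\Big\{\mathbf 1_{\mathcal E}\int d_{TV}^2(f,f_0)\,\Pi_{n,1/2}(df)\Big\}\le\frac{64\rho^2}{\delta}.
$$

*(ii) Let all quantities depend on $n$, with $\beta\to0$ and $n\epsilon^2\to\infty$. Let $\eta/\rho\to\infty$. Suppose that a set of prior probability at least $1-e^{-n\eta^2}$ can be covered by $e^{n\eta^2}$ Hellinger balls of radius $\eta$. Then, for a universal constant $M$,*
$$
\Pi_{n,1}\{d_{TV}(f,f_0)>M\eta/\sqrt\delta\}\to0\quad\text{in probability}.
$$

The conditions on the prior are the usual ones for complete data (Ghosal et al., 2000). With exact quantile bins we may take $\Delta=\Delta_{\mathcal A}$. Hence, for a fixed set of quantiles and a marginally ignorable mechanism, $\rho^2=\epsilon^2+O(1/n)$. No smoothness of $\lambda_r$ is required, and the number of patterns does not enter.

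If $\pi_{\mathbf 0}\ge\delta$ fails, the bounds in Theorems 2 and 3 still hold for the excess of $d_{TV}$ over $P\{\pi_{\mathbf 0}(Y)<\delta\}$.

**Corollary 1.** *Let $Y$ follow a Gaussian copula with nonsingular correlation $C_0$ and unknown marginal densities $f_{0j}$. Fix a set of exact quantiles, and suppose $\kappa>0$ and $\pi_{\mathbf 0}\ge\delta$. Give $C$ and the margins independent priors, such that $C$ has a continuous positive density and*
$$
\Pi\{\|\log(f_j/f_{0j})\|_\infty\le\epsilon_n\}\ge e^{-n\epsilon_n^2},
$$
*where $\epsilon_n\to0$ and $n\epsilon_n^2\ge\log n$. Then, under $\Pi_{n,1/2}$, the errors in $C$ and in every marginal distribution function are $O_P(\epsilon_n+\Delta_{\mathcal A}^{1/2})$.*

### 3.2 The Number of Auxiliary Quantiles

When the weights vary smoothly, finitely many quantiles leave a bias. The next result gives its exact order.

Fix $p\ge2$, $s>0$, $B\ge1$ and $0<\delta\le1/4$. Let $\mathcal P$ be the set of laws with $\mathcal Y=[0,1]^p$ and a mechanism of the form (1), such that

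- $\log f_0$ and every $\log w_j$ have $s$-Hölder norm at most $B$;
- $\pi_{\mathbf 0}\ge\delta$, and $P(R_j=1\mid Y)\ge\delta$ for every $j$.

The functions $\lambda_r$ need only be measurable.

**Corollary 2.** *Suppose the quantiles at levels $1/m,\dots,(m-1)/m$ are known for every variable, where $m=m_n\to\infty$. The minimax rate in probability for estimating $f_0$ in total variation over $\mathcal P$ is*
$$
n^{-s/(2s+p)}+m^{-s}.
$$
*It is attained by a calibrated posterior mean.*

Thus, on the order of $n^{1/(2s+p)}$ quantiles per variable are necessary and sufficient to recover the rate available with no missing data.

### 3.3 Interval Estimation with Uncertain Auxiliary Information

Now consider a model $f_\vartheta$ with finite-dimensional $\vartheta=(\theta,\mu)$. We assume that the mean of $T$ depends only on $\mu$, and denote it by $t(\mu)$. For example, $\theta$ may be a copula correlation and $\mu$ the probabilities of ordinal categories. An external survey supplies an estimate $\hat\mu$ with estimated variance $\hat\Omega/n$. If the auxiliary information is exact, $\mu$ is absent.

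> **Algorithm 1: One draw of $\vartheta$**
>
> **Require:** the covariance $\hat\Sigma$ of $T$ under a pilot draw, obtained from Step 3 with $\mu=\hat\mu$ and $t=t(\hat\mu)$.
>
> **Step 1:** Draw $\mu\sim N(\hat\mu,\hat\Omega/n)$.
>
> **Step 2:** Draw $t\sim N(t(\mu),\hat\Sigma/n)$.
>
> **Step 3:** Draw $\theta$ from the density proportional to $L_n(f_{\theta,\mu};t)$ times the prior.

The device in Step 2, drawing plausible sample totals, is due to Akande and Reiter (2020) and Tang et al. (2024). Combined with (2), it gives exactly the right limiting variance under the following conditions.

**(C1)** The parameter space is a product of compact sets, and $\vartheta_0$ is interior. The densities are positive, continuous in $\vartheta$, distinct for distinct $\vartheta$, and satisfy $\int\sup_\vartheta f_\vartheta<\infty$. Near $\vartheta_0$, $\log f_\vartheta(y)$ has three continuous derivatives bounded by $G(y)$, where $Ee^{cG}<\infty$ for some $c>0$. The Fisher information is nonsingular. The prior density of $\theta$ is bounded, and is continuous and positive at $\theta_0$.

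**(C2)** The mechanism has the form (1) with $\pi_{\mathbf 0}\ge\delta>0$. The spaces $\mathcal H$ are nested in $n$ and contain functions $h_n$ with $\|h_n-\sum_j\log w_j\|_\infty=O(n^{-1/2})$. Also, $\liminf\kappa>0$ and $A=O(n^a)$ for some $a<1/8$.

**(C3)** The estimate $\hat\mu$ is independent of the sample, $\sqrt n(\hat\mu-\mu_0)\Rightarrow N(0,\Omega)$, and $\hat\Omega\to\Omega$ in probability.

**Theorem 4.** *Under (C1)–(C3), there are random centers $\hat\vartheta_n$ and bounded deterministic matrices $S_n$ with the following properties. The law of $\sqrt n(\hat\vartheta_n-\vartheta_0)$ is within $o(1)$ of $N(0,S_n)$ in bounded Lipschitz distance. Given the data, the law of $\sqrt n(\vartheta-\hat\vartheta_n)$ under Algorithm 1 is within $o_P(1)$ of $N(0,S_n)$. Equal-tailed intervals for each coordinate of $\theta$ have asymptotically correct coverage.*

One application is a Gaussian copula whose margins are known and have densities bounded above and below on bounded intervals. Suppose that $\pi_{\mathbf 0}$ and each $P(R_j=1\mid Y)$ are bounded away from zero, and that each $\log w_j$ is $s$-Hölder with $s>2$. By Lemma 2, piecewise polynomials on about $n^{1/(2s)}$ dyadic intervals satisfy (C2). The correlation is then estimated at rate root-$n$, although the weights are unknown functions and the $\lambda_r$ are merely measurable.

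Fixed $K$ is also allowed. For regular models, this addresses the problem of uncertain auxiliary quantiles raised by Feldman et al. (2024).

## 4 Concluding Remarks

With auxiliary margins, (1) plays the role that MAR plays without them. It is the condition under which the mechanism can be ignored, it identifies the full-data law, and it leaves the observed data unrestricted.

Like MAR, it remains an untestable assumption. It does not contain the general correlated probit mechanism of Feldman et al. (2024), for which our results give an error bound in terms of $\Delta_{\mathcal A}$ and not consistency. For copulas with unknown continuous margins, we prove a contraction rate but no root-$n$ limit. We have not optimized the smoothness requirement in Theorem 4, and we have not studied the computational cost of Step 3.

---

# Supplement

## A Introduction

Section B proves the results of Section 2. Section C proves Theorem 3 and its corollaries, and Section D proves Theorem 4. We use $|\cdot|$ for Euclidean norms and $\lesssim$ for inequality up to a constant that does not depend on $n$ or $m$.

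## B Proofs of the Identification Results

### B.1 Proof of Theorem 1

Under (1), $\prod_i\pi_{r_i}(y_i)$ depends on the missing values only through the unordered list of their bins in each column. That list is determined by the tallies and the observed entries. So statement 3 implies statement 1, which implies statement 2.

Assume statement 2, and fix $y^\circ\in\mathcal Y$. If variable $j$ is never missing, set $w_j=1$. Otherwise choose a pattern $r'$ with $r'_j=1$ and $\pi_{r'}>0$, and define
$$
w_j(a)=\pi_{r'}(a,y^\circ_{-j})/\pi_{r'}(y^\circ).
$$
Moving a missing value within its bin changes neither the observed data nor the tallies. Hence $w_j(a)$ depends only on $b_j(a)$.

Let $r_j=1$. Exchanging the $j$th entries of the two records $(y,r)$ and $(y^\circ,r')$ also preserves the observed data and the tallies. Therefore
$$
\pi_r(y)=w_j(y_j)\,\pi_r(y^\circ_j,y_{-j}).
$$
Applying this to each missing coordinate gives (1). Each $w_j$ is bounded, so we may rescale it to have supremum one. Taking the supremum over $y^{mis}$ in (1) then gives $\lambda_r\le1$. ∎

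### B.2 Proof of Theorem 2

Define the finite measures
$$
P_r=P(Y^{obs}\in\cdot\,,R=r),\qquad M_j=P\{b_j(Y_j)\in\cdot\,,R_j=1\}.
$$
A law is compatible with $P$ exactly when it has the same $P_r$ and $M_j$. For *potentials* $u_r,h_j$, write
$$
v_r(y)=u_r(y^{obs})+\sum_{j:r_j=1}h_j(b_j(y_j)),\qquad S(v)=\sum_r\int u_r\,dP_r+\sum_j\int h_j\,dM_j.
$$
If the potentials are bounded, or all take values in $[-\infty,0]$, then
$$
E_Q\,v_R(Y)=S(v)\quad\text{for every compatible }Q. \tag{3}
$$

**Part (i), duality.** Every nonempty Borel subset of $\mathbb R$ is Borel isomorphic to a compact metric space. Apply this to each bin, or to $\mathcal Y_j$ when $b_j$ is the identity. The claim is invariant under these isomorphisms, so we may assume that each $\mathcal Y_j$ is compact and each $b_j$ is continuous.

We have
$$
-H(Q)=\sup_\varphi E_Q\Big\{\varphi_R(Y)-\log\sum_r e^{\varphi_r(Y)}\Big\},
$$
where the supremum is over continuous functions $\varphi_r$. One inequality is Gibbs' inequality. For the other, truncate $\log Q(R=r\mid Y)$ from below and approximate it in $L^1(Q_Y)$. Thus $-H$ is convex and weakly lower semicontinuous on the compact convex set of all laws.

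Consider $-H(Q)+S(v)-E_Qv_R(Y)$ for continuous potentials. It is affine and continuous in the potentials, so Sion's (1958) minimax theorem allows us to exchange the minimum over $Q$ and the supremum over $v$.

The supremum over $v$ is $-H(Q)$ if $Q$ is compatible, and $+\infty$ otherwise. By Gibbs' inequality, the minimum over $Q$ is $S(v)-\max_y\log\sum_re^{v_r(y)}$. Hence $H$ attains a maximum $H^*$ over compatible laws, at some $P^*$, and
$$
-H^*=\sup_v\Big\{S(v)-\max_y\log\sum_re^{v_r(y)}\Big\}.
$$
Subtracting a common constant from the $u_r$, we obtain continuous potentials with
$$
\sum_re^{v^k_r(y)}\le1\ \text{ for all }y,\qquad S(v^k)\to-H^*. \tag{4}
$$

**Part (i), attainment.** Move constants from $h_j^k$ to the $u_r^k$ so that $\max h_j^k=0$. Evaluating $v_r^k\le0$ at missing coordinates that maximize the $h^k_j$ shows that $u_r^k\le0$. All potentials are now nonpositive. Since $S(v^k)$ is bounded, they are bounded in $L^1(P_r)$ and $L^1(M_j)$, respectively.

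Komlós' (1967) theorem states that an $L^1$-bounded sequence on a finite measure space has a subsequence whose Cesàro means converge almost everywhere, as do those of every further subsequence. Apply it to each of the finitely many potentials in turn. By convexity, the Cesàro means still satisfy (4).

Let $u_r^*,h_j^*$ be the pointwise lower limits of these means. Then $\sum_re^{v_r^*}\le1$ everywhere, and Fatou's lemma gives $S(v^*)\ge-H^*$. The potential $u^*_{\mathbf 0}$ may depend on all of $y$, so we can increase it until the sum equals one. This does not decrease $S(v^*)$. Now $\pi^*=e^{v^*}$ is a marginally ignorable mechanism, and (3) gives
$$
E_{P^*}\log\frac{P^*(R\mid Y)}{\pi^*_R(Y)}=-H^*-S(v^*)\le0.
$$
The left side is a Kullback–Leibler divergence. It therefore vanishes, so $\pi^*$ is the mechanism of $P^*$.

**Part (ii).** Let $P^*$ be any law as in (i), and let $\pi'$ be marginally ignorable. By (3) and Gibbs' inequality,
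$$
\Delta(\pi')=-H(P)-E_{P^*}\log\pi'_R(Y)\ge H(P^*)-H(P),
$$
with equality at $\pi'=\pi^*$.

**Part (iii).** The complete-case measures agree, so $\pi^*_{\mathbf 0}\,dP_Y^*=\pi_{\mathbf 0}\,dP_Y$. On $\{\pi_{\mathbf 0}>0\}$, it follows that $\pi^*_{\mathbf 0}>0$ almost surely under $P$, and that $dP_Y^*\ge(\pi_{\mathbf 0}/\pi_{\mathbf 0}^*)\,dP_Y$. With $0/0=0$, we get
$$
d_{TV}(P_Y,P_Y^*)\le E_P(1-\pi_{\mathbf 0}/\pi_{\mathbf 0}^*)_+ .
$$

If $\pi$ is marginally ignorable, (ii) gives $\pi^*=\pi$ almost surely under $P$. When $\pi_{\mathbf 0}>0$ almost surely, the right side vanishes, and so $P^*=P$.

In general, on $\{\pi_{\mathbf 0}\ge\delta\}$ the integrand is at most $2\delta^{-1/2}|\sqrt{\pi_{\mathbf 0}^*}-\sqrt{\pi_{\mathbf 0}}|$. Since Kullback–Leibler divergence dominates squared Hellinger distance, every mechanism $\pi'$ satisfies
$$
E_P\big(\sqrt{\pi'_{\mathbf 0}}-\sqrt{\pi_{\mathbf 0}}\big)^2\le\Delta(\pi'). \tag{5}
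$$
The Cauchy–Schwarz inequality completes the proof. The set $\{\pi_{\mathbf 0}<\delta\}$, if present, contributes at most its probability. ∎

## C Proofs of the Contraction Results

### C.1 Two Lemmas

Work in the setting of Theorem 3, where we may assume $\Delta<\infty$. Let $p_0(O)=[f_0\pi_R](O)$ and $p_f(O)=[f\pi'_R](O)$. Both are probability densities for $O$.

The mechanism $\pi'_r(y)$ is a function of $y^{obs}$ times $\exp\{\sum_{j=1}^p\log w_j(y_j)\}$, and the exponent belongs to $\mathcal H$. Shifting $\gamma$ in (2) therefore shows that $L_n(f;t)$ equals
$$
\tilde L(f)=\inf_\gamma\prod_i\frac{[f\pi'_{R_i}e^{\gamma^\top(T-t)}](O_i)}{p_0(O_i)}
$$
up to a positive factor free of $f$. Define
$$
u_f=\log\frac{f(Y)\pi'_R(Y)}{f_0(Y)\pi_R(Y)},\qquad \psi_f(O)=E(e^{u_f}-1-2u_f\mid O),\qquad \bar t=\frac1n\sum_iE(T\mid O_i),
$$
and let $\Lambda(f)=\prod_ip_f(O_i)/p_0(O_i)$. Note that $E|t-\bar t|^2\le2(K/n+\sigma^2)$.

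**Lemma 1.** *We always have $\tilde L(f)\le\Lambda(f)$. There is an event $\mathcal E$, free of $f$ and of probability at least $1-\beta$, on which*
$$
\log\tilde L(f)\ge-\sum_i\psi_f(O_i)-\frac{4n}\kappa|t-\bar t|^2 .
$$

*Proof.* For the upper bound take $\gamma=0$.

Let $q_i^0$ be the true conditional law of $Y_i$ given $O_i$, and put $\hat V=n^{-1}\sum_i\operatorname{Var}(T\mid O_i)$. The trace of $\operatorname{Var}(T\mid O)$ is at most $A^2$ and has mean at most $K$. Hence $E\|\hat V-V\|_F^2\le A^2K/n$. By Markov's inequality, the event
$$
\mathcal E=\{\|\hat V-V\|_F\le\kappa/2,\ |t-\bar t|\le\kappa/(4A)\}
$$
has probability at least $1-\beta$.

On $\mathcal E$, set $\xi_i=(t-\bar t)^\top\hat V^{-1}\{T-E(T\mid O_i)\}$. Then $|\xi_i|\le1$, so $dq_i=(1+\xi_i)\,dq_i^0$ is a probability measure. Moreover,
$$
\frac1n\sum_i\int T\,dq_i=t,\qquad \sum_i\int\xi_i^2\,dq_i^0\le\frac{2n}\kappa|t-\bar t|^2. \tag{6}
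$$
For every $\gamma$, Jensen's inequality gives
$$
\log\frac{[f\pi'_{R_i}e^{\gamma^\top(T-t)}](O_i)}{p_0(O_i)}\ge\int\{u_f+\gamma^\top(T-t)\}\,dq_i-\mathrm{KL}(q_i,q_i^0).
$$
When we sum over $i$, the terms in $\gamma$ cancel by (6). Also, $\mathrm{KL}(q_i,q_i^0)\le\int\xi_i^2\,dq_i^0$. Finally, for $x\ge-1$ and real $u$,
$$
xu-(e^u-1-u)\le(1+x)\log(1+x)-x\le x^2.
$$
Taking $x=-\xi_i$ yields $\int u_f\,dq_i\ge-\psi_f(O_i)-\int\xi_i^2\,dq_i^0$. The claim follows from (6). ∎

**Lemma 2.** *Suppose that $E\operatorname{Var}\{g(Y_j)\mid Y_{-j}\}\ge c\operatorname{Var}g(Y_j)$ for all $j$ and all bounded $g$. Suppose also that $\pi$ has the form (1), with arbitrary weights, and that $P(R_j=1\mid Y)\ge\delta$ whenever $\mathcal H_j$ contains a nonconstant function. Then $\kappa\ge c\delta/p^2$.*

*If, in addition, each $\mathcal H_j$ consists of piecewise polynomials of fixed degree on $k$ intervals of length of order $1/k$, and the marginal densities are bounded below, then $A\lesssim\sqrt k$.*

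*Proof.* Let $g=\sum_jg_j\in\mathcal H$. On $\{R_j=1\}$, the record $O$ is a function of $(Y_{-j},R)$. On the same event, the law of $Y_j$ given $(Y_{-j},R)$ has density proportional to $f_0w_j$, which is free of $R$. Hence, for some function $a$,
$$
E\operatorname{Var}(g\mid O)\ge E\big[R_j\{g_j(Y_j)-a(Y_{-j})\}^2\big]\ge c\delta\operatorname{Var}g_j.
$$
Since $\operatorname{Var}g\le p^2\max_j\operatorname{Var}g_j$, the first claim follows.

Next, $\operatorname{Var}g\ge E\operatorname{Var}(g\mid Y_{-j})\ge c\operatorname{Var}g_j$. Equivalence of norms for polynomials on each interval gives $\|g_j-Eg_j\|_\infty^2\lesssim k\operatorname{Var}g_j$. These bounds prove the second claim, because $A$ is the supremum of $\|g-Eg\|_\infty$ over $g\in\mathcal H$ with unit variance. ∎

The first hypothesis of Lemma 2 holds with $c=e^{-2B}$ when $|\log f_0|\le B$ on the unit cube. For a Gaussian copula it holds with $c=\lambda_{\min}(C_0)$. Indeed, by Gebelein's inequality, the maximal correlation between one Gaussian coordinate and the others is their multiple correlation, whose square is $1-1/(C_0^{-1})_{jj}$.

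### C.2 Proof of Theorem 3

Let $D_f^2=\int(\sqrt{p_f}-\sqrt{p_0})^2$. We have the identity
$$
\sqrt{\pi_{\mathbf 0}}(\sqrt{f_0}-\sqrt f)=\big(\sqrt{f_0\pi_{\mathbf 0}}-\sqrt{f\pi'_{\mathbf 0}}\big)+\sqrt f\big(\sqrt{\pi'_{\mathbf 0}}-\sqrt{\pi_{\mathbf 0}}\big).
$$
On $\{f<f_0\}$, the right side has $L^2$ norm at most $D_f+\sqrt\Delta$, by (5). Since $(f_0-f)_+\le2\sqrt{f_0}(\sqrt{f_0}-\sqrt f)_+$, we obtain
$$
d_{TV}(f,f_0)=\int(f_0-f)_+\le2\delta^{-1/2}(D_f+\sqrt\Delta). \tag{7}
$$
Again, the set $\{\pi_{\mathbf 0}<\delta\}$ would contribute at most its probability.

Let $\Pi_\epsilon$ be the prior conditioned on $\{\mathrm{KL}(f_0,f)\le\epsilon^2\}$, and put $\bar\psi=\int\psi_f\,\Pi_\epsilon(df)$. For $f$ in this set, $Ee^{u_f}\le1$ and $-Eu_f\le\epsilon^2+\Delta$. Hence $E\bar\psi\le2(\epsilon^2+\Delta)$. On $\mathcal E$, Lemma 1 and Jensen's inequality give
$$
-\log\int\tilde L^\alpha\,d\Pi\le N_\alpha:=n\epsilon^2+\alpha\sum_i\bar\psi(O_i)+\frac{4\alpha n}\kappa|t-\bar t|^2. \tag{8}
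$$

**Part (i).** Given Lemma 1, we can follow the fractional posterior argument of Zhang (2006) and Bhattacharya et al. (2019). Since $E\Lambda(f)^{1/2}\le e^{-nD_f^2/2}$, the variable $Z=\int\Lambda^{1/2}e^{nD_f^2/2}\,d\Pi$ has mean at most one. On $\mathcal E$, Jensen's inequality, Lemma 1 and (8) give
$$
\frac n2\int D_f^2\,d\Pi_{n,1/2}\le\log Z+N_{1/2}.
$$
The right side is also nonnegative off $\mathcal E$. This follows from Jensen's inequality, because $\log(p_f/p_0)\ge E(u_f\mid O)\ge-\psi_f$. Taking expectations,
$$
E\Big(\mathbf 1_{\mathcal E}\int D_f^2\,d\Pi_{n,1/2}\Big)\le4\epsilon^2+2\Delta+8(K/n+\sigma^2)/\kappa.
$$
By (7), $d_{TV}^2\le8(D_f^2+\Delta)/\delta$, which proves (i).

**Part (ii).** Put $X=\sum_i\int E(u_f\mid O_i)\,\Pi_\epsilon(df)$. Jensen's inequality gives $Ee^X\le1$, so $E(-X)_+\le n(\epsilon^2+\Delta)+1$. The variable $\sum_i\bar\psi(O_i)+X$ is nonnegative and has mean at most $n(\epsilon^2+\Delta)$. Thus $E(N_1)_+\lesssim n\rho^2$. By (8), $\int\tilde L\,d\Pi\ge e^{-n\eta^2/2}$ with probability tending to one.

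Let $\mathcal F$ be the covered set. The map $f\mapsto p_f$ does not increase Hellinger distance, so the covering bound also holds for $\{p_f:f\in\mathcal F\}$. By the Le Cam–Birgé construction (Ghosal et al., 2000, Section 7), for a sufficiently large universal $M'$ there are tests $\phi_n$ with the following property. Their error probabilities are at most $e^{-n\eta^2}$ under $p_0$, and under every $p_f$ with $f\in\mathcal F$ and $D_f>M'\eta$. Therefore
$$
E\Big\{(1-\phi_n)\int_{D_f>M'\eta}\Lambda\,d\Pi\Big\}\le e^{-n\eta^2}+\Pi(\mathcal F^c)\le2e^{-n\eta^2}.
$$
Since $\tilde L\le\Lambda$, the posterior probability of $\{D_f>M'\eta\}$ tends to zero in probability. Now apply (7). ∎

**The choice $\Delta=\Delta_{\mathcal A}$.** Suppose $\mathcal H_j$ consists of the functions of the quantile bin, and there are at least two bins. If some bin had $M_j$-measure zero, its indicator would be a function of $O$, contradicting $\kappa>0$. Since $E\log\pi_R^*(Y)$ is finite, $w_j^*$ is therefore positive on every bin. A constant weight can be absorbed into the $\lambda_r$. Thus $\pi'=\pi^*$ is allowed in Theorem 3.

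### C.3 Proof of Corollary 1

Suppose $\|C-C_0\|_F\le\epsilon_n$ and $\|\log(f_j/f_{0j})\|_\infty\le\epsilon_n$ for all $j$. The logits of the distribution functions $F_j$ and $F_{0j}$ then differ by at most $2\epsilon_n$. The derivative of $\operatorname{logit}\Phi$ is bounded away from zero. Hence the normal scores $\Phi^{-1}(F_j)$ and $z_j=\Phi^{-1}(F_{0j})$ differ by $O(\epsilon_n)$ uniformly.

It follows that $u=\log(f/f_0)$ satisfies $|u|\lesssim\epsilon_n(1+|z|^2)$. So $\mathrm{KL}(f_0,f)=E(e^u-1-u)\lesssim\epsilon_n^2$. These parameters have prior probability at least $e^{-O(n\epsilon_n^2)}$. Theorem 3(i) now gives the stated rate in total variation.

Total variation bounds the errors in the marginal distribution functions. Four times total variation bounds the error in each Kendall's tau, and each entry of $C$ is a Lipschitz function of the corresponding tau. ∎

### C.4 Proof of Corollary 2

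**Upper bound.** Let $k=\min\{m,\lceil n^{1/(2s+p)}\rceil\}$. For each variable, use the known quantiles at levels $\lfloor lm/k\rfloor/m$, for $0\le l\le k$, to form $k$ intervals. Their lengths are of order $1/k$. Let $\mathcal H_j$ be the piecewise polynomials of degree $\lceil s\rceil-1$ on these intervals. Then $K\lesssim k$, and Lemma 2 gives $\kappa\gtrsim1$ and $A^2\lesssim k$. We bound $\Delta$, $\sigma$ and $\epsilon$ in turn.

Choose $h_j\in\mathcal H_j$ with $0\le\log w_j-h_j\lesssim k^{-s}$. For $r\ne\mathbf 0$, define $\pi'_r$ by replacing $w_j$ with $e^{h_j}$ in (1). Let $\pi'_{\mathbf 0}$ be the remaining probability, which is at least $\delta$. Then
$$
\Delta\le E\sum_r(\pi_r-\pi_r')^2/\pi'_r\lesssim k^{-2s}.
$$

Choose any densities $\tilde f_j$ that have the known quantiles and satisfy the Hölder bound common to all margins in $\mathcal P$. Compute $t$ from them. If $s\le1$, the space $\mathcal H_j$ consists of step functions, so $\sigma=0$.

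If $s>1$, note that $\tilde f_j-f_{0j}$ integrates to zero on each of the $m$ quantile intervals, so it has a zero in each. By Rolle's theorem, each of its derivatives of order below $\lceil s\rceil$ has a zero within $O(1/m)$ of any point. The Hölder bound and repeated integration then give $\|\tilde f_j-f_{0j}\|_\infty\lesssim m^{-s}$. Since $\operatorname{Var}g_j\lesssim\operatorname{Var}g$ for $g\in\mathcal H$, we obtain $\sigma\lesssim m^{-s}$.

In both cases $\beta\lesssim k^2/n+k\sigma^2\to0$.

Take the prior uniform on a sup-norm $\epsilon$-net of the log densities in the class, with log cardinality $O(\epsilon^{-p/s})$. The prior mass condition holds with $\epsilon\asymp n^{-s/(2s+p)}$. Thus $\rho\lesssim n^{-s/(2s+p)}+m^{-s}$ uniformly over $\mathcal P$. Theorem 3(i) and convexity of total variation give the claim for the posterior mean.

**Lower bound.** First, let each record be entirely missing with probability $1/2$, independently of $Y$, and complete otherwise. Use the standard multiple-hypothesis construction around the uniform density (Tsybakov, 2009, Chapter 2), with bumps that are tensor products of a smooth mean-zero function. Because $p\ge2$, all these densities have uniform margins, so the quantiles carry no information. The complete-data lower bound $n^{-s/(2s+p)}$ therefore applies.

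Second, compare the uniform density under this mechanism with
$$
f(y)=1+am^{-s}\sin(2\pi my_1),\qquad \pi_{\mathbf 0}=\frac1{2f},\qquad \pi_{(1,\dots,1)}=w_1(y_1)=1-\frac1{2f}.
$$
For a small constant $a>0$, both laws belong to $\mathcal P$. They have the same observed-data law and the same quantiles at levels $l/m$. Their total variation distance is of order $m^{-s}$. ∎

## D Proof of Theorem 4

Probability statements refer jointly to the data and the draws in Algorithm 1. Let $\dot\ell$ be the complete-data score at $\vartheta_0$, and write $\langle a,b\rangle=E\operatorname{Cov}(a,b\mid O)$. Define
$$
\mathcal I=\operatorname{Var}E(\dot\ell\mid O),\qquad W=\langle\dot\ell,T\rangle,
$$
$$
U_n=n^{-1/2}\sum_iE(\dot\ell\mid O_i),\qquad U_n'=n^{-1/2}\sum_iE(T\mid O_i).
$$
The matrices $W$, $V$ and $V^{-1}$ have bounded operator norms. The complete cases show that $\mathcal I$ is at least $\delta$ times the Fisher information. Also $K\le A^2=o(n^{1/4})$.

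Put $h_0=\sum_j\log w_j$, $e=\sqrt n(h_n-h_0)$ and $\tau=\sqrt n\,t$. The function $e$ is uniformly bounded. Steps 1–3 apply whenever $|\tau|=O_P(\sqrt K)$.

The true conditional density given $O$ is proportional to $f_0\exp(h_0)$. Hence, up to an additive term free of $x$, we have $\log L_n(f_{\vartheta_0+x/\sqrt n};t)=\inf_g\ell_n(x,g)$, where
$$
\ell_n(x,g)=\sum_i\log E\Big[\frac{f_{\vartheta_0+x/\sqrt n}}{f_0}\exp\Big\{\frac{g^\top T+e}{\sqrt n}\Big\}\,\Big|\,O_i\Big]-g^\top\tau .
$$

**Step 1: quadratic expansion.** Let $|x|,|g|\le n^{1/8}$, and put $\bar g=n^{-1/8}g$ and $\nu=n^{-3/8}$. Expand each summand along the segment from zero to $(x,g,e)$. Its third derivative is at most a constant times $\nu^3$ times the mean of $(1+G+|\bar g^\top T|)^3$ under the tilted conditional law.

By Jensen's inequality and $\nu A\to0$, the density of that law relative to the true conditional law is at most
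$$
C\exp[C\nu\{G+E(G\mid O)\}]\le C(1+\nu\Xi).
$$
Here $\Xi$ is a fixed random variable, which by (C1) can be chosen with $E\Xi^2<\infty$.

We also have
$$
E\Big\|n^{-1}\sum_iE(TT^\top\mid O_i)-I_K\Big\|_F^2\le A^4/n\to0.
$$
Thus the sample average of $E(|\bar g^\top T|^3\mid O_i)$ is $O_P(A)$, uniformly in $\bar g$. The total third-order remainder is
$$
O_P\{n\nu^3(1+A+\nu A^3)\}=o_P(1).
$$
Replacing the second-order sample averages by their expectations costs $O_P(n^{1/4}A^2n^{-1/2})=o_P(1)$, by the same Frobenius norm calculation. Therefore, uniformly on this set,
$$
\ell_n(x,g)=c_n+x^\top(U_n+\langle\dot\ell,e\rangle)-\tfrac12x^\top\mathcal Ix+g^\top(\zeta+W^\top x)+\tfrac12g^\top Vg+o_P(1). \tag{9}
$$
Here $c_n=\ell_n(0,0)=O(\sqrt n)$ and $\zeta=U'_n-\tau+\langle T,e\rangle$, so $|\zeta|=O_P(\sqrt K)$.

**Step 2: minimization.** Let $|x|\le c_1n^{1/8}$ for a small constant $c_1$. With probability tending to one, the quadratic in (9) is minimized at a point with $|g|\le n^{1/8}/2$. The function $\ell_n$ is convex in $g$, and $V\succeq\kappa I_K$. So its global infimum is within $o_P(1)$ of the minimum of the quadratic:
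$$
\inf_g\ell_n(x,g)=c_n-\tfrac12\zeta^\top V^{-1}\zeta+x^\top\{U_n-WV^{-1}(U_n'-\tau)+d_n\}-\tfrac12x^\top\mathcal Jx+o_P(1). \tag{10}
$$
Here $\mathcal J=\mathcal I+WV^{-1}W^\top$ and $d_n=\langle\dot\ell-WV^{-1}T,e\rangle$.

The function $\dot\ell_n=WV^{-1}T$ is the projection of $\dot\ell$ on $\mathcal H$ for $\langle\cdot,\cdot\rangle$. The spaces are nested, so $\dot\ell_n$ converges to the projection $\dot\ell_\infty$ on the closure of their union. That closure contains $e$, because $h_n\to h_0$. Hence $d_n=\langle\dot\ell_\infty-\dot\ell_n,e\rangle\to0$.

**Step 3: tails.** We use $\inf_g\ell_n(x,g)\le\ell_n(x,0)$. At $g=0$, the derivative bound of Step 1 has an integrable envelope on a small fixed neighborhood of $\vartheta_0$. Since $\mathcal I$ is positive definite, there are $c_2,c_3>0$ such that, with probability tending to one,
$$
\ell_n(x,0)\le c_n+O_P(1)|x|-c_2|x|^2\qquad\text{for }|x|\le c_3\sqrt n.
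$$

Everywhere, $\ell_n(x,0)$ is within $O(\sqrt n)$ of the observed-data log likelihood ratio with the mechanism known. That model is identified, because $\pi_{\mathbf 0}\ge\delta$. Its likelihood ratio is continuous and has an integrable supremum, by (C1). Wald's compactness argument (van der Vaart, 1998, proof of Theorem 5.14) gives $\ell_n(x,0)\le-c_4n$ for all $|x|>c_3\sqrt n$, with probability tending to one.

Write $x=(x_1,x_2)$ for the coordinates belonging to $\theta$ and $\mu$, and suppose $x_2=O_P(1)$. Consider the prior integral over $x_1$ of $\exp(\inf_g\ell_n-c_n)$. The region $|x|>c_1n^{1/8}$ contributes at most $\exp(-c_5n^{1/4})$. By (10), its complement contributes at least $\exp\{-O_P(K)\}$. The tails are therefore negligible.

Let $J=\mathcal J_{11}$, and let $D$ consist of the $\theta$-rows of $WV^{-1}$. By (10), the law of $x_1$ in Step 3 of Algorithm 1 is within $o_P(1)$ in total variation of
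$$
N\big(J^{-1}\{U_{n1}-DU_n'+D\tau-\mathcal J_{12}x_2\},\ J^{-1}\big). \tag{11}
$$

**Step 4: matching the variances.** By (C1), $\sqrt n\,t(\mu)=\Gamma x_2+o_P(1)$, where $\Gamma=\operatorname{Cov}(T,\dot\ell_\mu)$ has bounded norm. So (11) shows that the pilot draw is root-$n$ consistent. Consequently $\|\hat\Sigma-I_K\|=O_P(A^2/\sqrt n)=o_P(1)$.

In Algorithm 1 itself, $\tau=\Gamma x_2+\varepsilon+o_P(1)$ with $\varepsilon\sim N(0,\hat\Sigma)$. In particular $|\tau|=O_P(\sqrt K)$, as required. Put
$$
Z_n=J^{-1}(U_{n1}-DU_n'),\qquad\Psi=J^{-1}(D\Gamma-\mathcal J_{12}).
$$
The mean in (11) is $Z_n+\Psi x_2+J^{-1}D\varepsilon+o_P(1)$. Given the data and $x_2$, the variable $x_1$ is therefore asymptotically normal with mean $Z_n+\Psi x_2$ and variance
$$
S^\circ=J^{-1}+J^{-1}DD^\top J^{-1}.
$$

The mean of $T$ does not depend on $\theta$, so $\operatorname{Cov}(\dot\ell_\theta,T)=0$. Hence $\operatorname{Cov}(U_{n1},U_n')=-DV$. Also $\operatorname{Var}U_n'=I_K-V$. It follows that
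$$
\operatorname{Var}(U_{n1}-DU'_n)=\mathcal I_{11}+2DVD^\top+D(I_K-V)D^\top=J+DD^\top.
$$
Thus $\operatorname{Var}Z_n=S^\circ$ as well. The Lindeberg condition holds for $Z_n$, because $|DT|\lesssim A=o(\sqrt n)$.

Let $\hat x_2=\sqrt n(\hat\mu-\mu_0)$, and define $\hat\vartheta_n$ by
$$
\sqrt n(\hat\vartheta_n-\vartheta_0)=(Z_n+\Psi\hat x_2,\ \hat x_2).
$$
By (C3), both laws in the theorem are asymptotically that of $(Z+\Psi Z',Z')$, where $Z\sim N(0,S^\circ)$ and $Z'\sim N(0,\Omega)$ are independent. Take $S_n$ to be the covariance of this vector. Its $\theta$-block is at least $J^{-1}$, which is bounded away from zero. The coverage statement follows by passing to subsequences along which $S_n$ converges. ∎
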